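\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Spherical Design Fields]{Spherical Design Fields: An $h$-Principle with Optimal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An equal norm Parseval frame field samples the unit spheres of a vector bundle so that every quadratic form is averaged correctly. Asking the same of all polynomials of degree at most $t$ leads to fields of spherical $t$-designs. We prove that a rank-$d$ bundle over a $k$-dimensional complex carries such a field of every size $n\geq C_d(k+1)t^{d-1}$ as soon as it has one nowhere zero section, and that this bound is optimal up to the constant $C_d$. This follows from a relative $h$-principle for designs in compact homogeneous spaces, which also shows that any two well-separated $t$-designs of the same size $n\geq Ct^{d-1}$ are joined by a path of $t$-designs. For large unordered design fields, we show that the only obstruction is $n$ times the Euler class, whatever the dimension of the base.
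\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $E\to M$ be a rank-$d$ vector bundle with a fiberwise inner product. One would like to know which special configurations of vectors can be placed in all the fibers at once, continuously. For orthonormal bases, this is possible only when $E$ is trivial. For equal norm Parseval frames there is much more room. Ballas, Karabatman, Needham and Shonkwiler \cite{BKNS} proved that if $E$ is orientable, $M$ is a closed orientable $d$-manifold, $d>2$ and $n\geq 2d+2$, then the Euler class is the only obstruction to an equal norm Parseval frame field of size $n$.

These frames are the first level of a hierarchy. A tuple $(x_1,\ldots,x_n)$ of points of $S^{d-1}$, with repetitions allowed, is a \emph{spherical $t$-design} \cite{DGS} if
\begin{equation}\label{eq:design}
\frac1n\sum_{i=1}^nP(x_i)=\int P\,d\sigma
\end{equation}
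for every polynomial $P$ of degree at most $t$, where $\sigma$ is the invariant probability measure. Up to scaling, a $2$-design is an equal norm Parseval frame whose vectors sum to zero. A \emph{$t$-design field of size $n$} on $E$ is an $n$-tuple of unit sections that is a $t$-design in every fiber. Thus it is a single equal-weight integration rule for the whole sphere bundle.

Even over a point, the number of vectors needed for a $t$-design is a delicate question. Bondarenko, Radchenko and Viazovska \cite{BRV} proved the Korevaar--Meyers conjecture that $O(t^{d-1})$ vectors suffice. Our first result finds the order of the number needed over a base of any dimension. Throughout, $M$ is a finite simplicial complex, for instance a compact smooth manifold, and sections are continuous.

\begin{theorem}\label{thm:existence}
For each $d\geq2$ there are constants $C_d,c_d>0$ such that the following hold for all $t\geq1$ and $k\geq0$.
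\begin{enumerate}
\item Let $E\to M$ have rank $d$, let $\dim M\leq k$, and let $n\geq C_d(k+1)t^{d-1}$. Then $E$ admits a $t$-design field of size $n$ if and only if it has a nowhere zero section. If $M$, $E$ and the inner product are smooth, the field can be chosen smooth.
\item If $t\geq2$, there is a rank-$d$ bundle over $\RP^k$ that has a nowhere zero section but no $t$-design field of size $n<c_d(k+1)t^{d-1}$.
\end{enumerate}
\end{theorem}

When $E$ is orientable and $\dim M=d$, the condition in (1) is $e(E)=0$. So the phenomenon found in \cite{BKNS} persists in every strength.

Theorem \ref{thm:existence} is a consequence of a stronger statement: \emph{any} sufficiently long list of sections can be deformed into a design field, and the deformation can be made relative to a subcomplex. Nothing here is special to spheres. Let $G\subset O(D)$ be a closed subgroup and let $Y\subset S^{D-1}$ be a connected $G$-orbit of dimension $m\geq1$. Examples include spheres, and real and complex Grassmannians embedded by projection matrices. Let $\Pi_t$ be the space of restrictions to $Y$ of real polynomials of degree at most $t$, and define $t$-designs in $Y$ by \eqref{eq:design}. They form a real algebraic set $\D_{t,n}\subset Y^n$. We call a $t$-design \emph{$\kappa$-regular} if
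\[
\frac1n\sum_{i=1}^n|\nabla P(x_i)|\geq\kappa\int|\nabla P|\,d\sigma\qquad\text{for all }P\in\Pi_t,
\]
for the invariant metric fixed in Section \ref{sec:background}. A design is $\kappa$-regular for some $\kappa>0$ exactly when the design equations have maximal rank there. Given a bundle $\Y\to M$ with fiber $Y$ and structure group $G$, write $\Y^n\to M$ for its $n$-fold fiber product.

\begin{theorem}\label{thm:h_principle}
There is a constant $C$, depending only on $G$ and $Y$, with the following property. Suppose that $\dim M\leq k$, that $L\subset M$ is a possibly empty subcomplex, that $0<\kappa\leq1$, and that
\[
n\geq C\kappa^{-2m}(k+1)t^m.
\]
Let $x$ be a section of $\Y^n$ that is a $\kappa$-regular $t$-design at each point of $L$. Then $x$ is homotopic, relative to $L$, to a section that is a $(\kappa/2)$-regular $t$-design at each point of $M$.
\end{theorem}

The order $(k+1)t^m$ is optimal for every $Y$ (Proposition \ref{prop:sharp}).

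Theorem \ref{thm:h_principle} has content even for trivial bundles. The Frame Homotopy Theorem of Cahill, Mixon and Strawn \cite{CMS} asserts the path connectedness of spaces of equal norm Parseval frames, and we obtain a version for designs of arbitrary strength. Call a tuple \emph{$\lambda$-separated} if its points are at pairwise distance at least $\lambda n^{-1/m}$. On spheres of dimension $m\geq2$, such $t$-designs exist for a fixed $\lambda>0$ and all $n\geq Ct^m$ \cite{BRV2}.

\begin{theorem}\label{thm:paths}
Fix $\lambda>0$, and let $\mathcal W\subset\D_{t,n}$ consist of the $t$-designs that are $\lambda$-separated or are $3t$-designs. There is a constant $C$, depending only on $G$, $Y$ and $\lambda$, such that:
\begin{enumerate}
\item if $n\geq Ct^m$, any two elements of $\mathcal W$ are joined by a path of $t$-designs;
\item if $n\geq C(k+1)t^m$, a map from a finite complex of dimension less than $k$ into $\mathcal W$ is null-homotopic in $\D_{t,n}$ if and only if it is null-homotopic in $Y^n$.
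\end{enumerate}
\end{theorem}

When $\dim M>d$, a bundle with trivial Euler class may still have no nowhere zero section. These higher obstructions disappear if we stop labeling the vectors. An \emph{unordered} $t$-design field of size $n$ is a section of the fiberwise $n$th symmetric product of the sphere bundle that is a $t$-design in every fiber.

\begin{theorem}\label{thm:unordered}
Let $E\to M$ be an oriented bundle of rank $d>2$, with $M$ of any dimension, and let $t\geq1$. For all sufficiently large $n$, the bundle $E$ admits an unordered $t$-design field of size $n$ if and only if $n\cdot e(E)=0$ in $H^d(M;\ZZ)$.
\end{theorem}

Two limitations should be noted. Our constants depend on the fiber and are not optimized, so at $t=2$ we do not recover the sharp threshold $2d+2$ of \cite{BKNS}. Also, we do not prove that all of $\D_{t,n}$ is connected, because our argument does not reach badly conditioned designs.

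\subsection{Overview of techniques}

The results of \cite{BKNS} rest on geometric invariant theory, which retracts the complement of an explicit union of Schubert varieties onto the equal norm locus. We know of no such description in higher strength. We use convexity instead. The probability measures that integrate $\Pi_t$ correctly form a convex set, so there is no topological obstruction to choosing one in each fiber. The problem is to replace a family of measures by a family of $n$ labeled points.

To do this, we divide the labels among the vertices of a simplex of $M$ in proportion to the barycentric coordinates. Each vertex spreads its labels along a curve that nearly fills the fiber, drawn in its own trivialization. As the base point moves, labels are handed from one vertex to another by way of the given sections. At any point of $M$, only $O(k+1)$ labels are in transit, and this is the source of the factor $k+1$. The resulting approximate designs are then made exact by an equivariant Newton flow.

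\subsection{Relations to Previous Work}

Parseval frame fields were studied in \cite{FPWW,BNS}. Freeman, Poore, Wei and Wyse \cite{FPWW} asked when a bundle with a nowhere zero section has an equal norm one. Freeman, Hotovy and Martin \cite{FHM} treated tangent bundles of spheres, and \cite{BKNS} treats the case where rank and dimension agree. The connectivity of frame spaces is studied in \cite{CMS,NS,CNS}. All of these papers concern quadratic conditions. We know of no earlier result on design fields, or on the homotopy theory of $\D_{t,n}$, in arbitrary strength. Crabb \cite{Crabb} studies multivalued sections of sphere bundles, with the different requirement that the values stay distinct.

Over a point, designs exist by Seymour and Zaslavsky \cite{SZ}. The optimal order is due to \cite{BRV} for spheres and to \cite{EMO,GG} for more general manifolds. The proofs of these optimal bounds find a design by a degree argument, which does not select it continuously in a parameter.

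We borrow several ideas. The norm $\int|\nabla P|$ and its use with Marcinkiewicz--Zygmund inequalities come from \cite{BRV}; see also \cite{MNW}. Kane \cite{Kane} distributes points along curves on which polynomials have small variation, and he rounds barycentric weights continuously by leaving a few points in transit. Proposition \ref{prop:quantization} develops these two devices into a labeled, relative construction on twisted bundles. Proposition \ref{prop:separated} adapts Kovrijkine's proof \cite{Kov} of the Logvinenko--Sereda theorem. The estimates of Section \ref{sec:background} are of a classical type, and we prove them for completeness.

\subsection{Outline}

Section \ref{sec:background} collects estimates for polynomials. Section \ref{sec:quantization} contains the main construction. Section \ref{sec:exact} introduces the Newton flow and proves Theorems \ref{thm:h_principle} and \ref{thm:existence}(1). Sections \ref{sec:paths} and \ref{sec:unordered} prove Theorems \ref{thm:paths} and \ref{thm:unordered}. Section \ref{sec:examples} gives the lower bounds and some examples.

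\section{Background}\label{sec:background}

From now on $t\geq1$ is an integer. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $G$ and $Y$ and may change from line to line. We write $\nu(f)=\int f\,d\nu$, and $\mu_x=\frac1n\sum_i\delta_{x_i}$ for $x\in Y^n$.

\subsection{Polynomials on homogeneous spaces}

Give the Lie algebra $\mathfrak g$ of $G$ the Frobenius inner product, and choose an orthonormal basis $X_1,\ldots,X_q$. Give $Y$ the normal homogeneous metric, for which each orbit map $G\to Y$ is a Riemannian submersion. On a sphere this is a multiple of the round metric. Let $B(y,r)$ denote the closed ball, and put $X_af(y)=\frac{d}{du}\big|_{u=0}f(e^{uX_a}y)$. We use the following standard facts.
\begin{itemize}
\item For $f\in C^1(Y)$ we have $|\nabla f|^2=\sum_a(X_af)^2$.
\item Let $\mathfrak m_y\subset\mathfrak g$ be the orthogonal complement of the stabilizer algebra of $y$. The map $\xi\mapsto e^\xi y$ on $\mathfrak m_y$ is the Riemannian exponential map at $y$, and it is $1$-Lipschitz.
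\item We have $\sigma(B(y,r))\leq Cr^m$ for all $r>0$, and $\sigma(B(y,r))\geq cr^m$ for $r\leq1$.
\item The Euclidean angle $\theta$ between $y,z\in Y$ satisfies $c\dist(y,z)\leq\theta\leq\dist(y,z)$.
\end{itemize}

For a continuous function $g\geq0$, let $S_rg(y)$ be its maximum on $B(y,r)$, and abbreviate $S=S_{1/t}$. Since $Sg\geq g(y)$ on $B(y,1/t)$, we have
\begin{equation}\label{eq:sup}
\max g\leq Ct^m\sigma(Sg).
\end{equation}
For $f\in C^1(Y)$ and $P\in\Pi_t$, define the $G$-invariant seminorms
\[
[f]=\sigma(S|\nabla f|),\qquad \|P\|=\sigma(|\nabla P|).
\]
Finally, for a polynomial $Q$ put
\[
T_rQ=\sum_{j\geq0}\frac{r^j}{j!}\sum_{a_1,\ldots,a_j}|X_{a_1}\cdots X_{a_j}Q|.
\]

\begin{lemma}\label{lem:bernstein}
Let $s\geq1$ and $Q\in\Pi_s$. Then $X_aQ\in\Pi_s$, and
\[
\sigma(|X_aQ|)\leq Cs\,\sigma(|Q|),\qquad S_r|Q|\leq T_rQ,\qquad \sigma(T_rQ)\leq e^{Crs}\sigma(|Q|).
\]
Consequently, if $P\in\Pi_t$ and $f_{P,\epsilon}=(\epsilon^2+|\nabla P|^2)^{1/2}$ with $\epsilon>0$, then
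\begin{equation}\label{eq:test}
[P]\leq C\|P\|,\qquad [f_{P,\epsilon}]\leq Ct\|P\|.
\end{equation}
\end{lemma}

\begin{proof}
The vector field $X_a$ is linear, so it preserves $\Pi_s$. The function $u\mapsto Q(e^{uX_a}y)$ is a linear combination of exponentials $e^{i\omega u}$ with real $|\omega|\leq s$. Choose a Schwartz function $\varphi$ with $\int\varphi(u)e^{i\omega u}\,du=i\omega$ for $|\omega|\leq1$. Then
\[
X_aQ(y)=s\int\varphi(u)\,Q(e^{uX_a/s}y)\,du,
\]
and the first inequality follows from the invariance of $\sigma$. Iterating it gives the third. For the second, write a point of $B(y,r)$ as $e^\xi y$ with $|\xi|\leq r$, and expand $Q(e^\xi y)=\sum_j(\xi^jQ)(y)/j!$.

To obtain \eqref{eq:test}, apply these inequalities to the polynomials $X_aP$ and $X_bX_aP$. Here we use $|X_aP|\leq|\nabla P|\leq\sum_a|X_aP|$ and $|\nabla f_{P,\epsilon}|\leq\sum_{a,b}|X_bX_aP|$.
\end{proof}

\subsection{Approximate integration rules}

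For a probability measure $\nu$ on $Y$, define
\[
\err(\nu)=t\sup_P\frac{|\nu(P)-\sigma(P)|}{\|P\|},\qquad
\reg(\nu)=\inf_P\frac{\nu(|\nabla P|)}{\|P\|},
\]
where $P$ ranges over the nonconstant elements of $\Pi_t$. We write $\err(x)$ and $\reg(x)$ when $\nu=\mu_x$. These are continuous functions on $Y^n$, invariant under $G$ and under the symmetric group $\mathfrak S_n$. A tuple $x$ is a $\kappa$-regular $t$-design exactly when $\err(x)=0$ and $\reg(x)\geq\kappa$.

The measures with $\err=0$ and $\reg\geq\kappa$ form a convex set, which contains $\sigma$ when $\kappa\leq1$. The next lemma shows that a measure with small error cannot concentrate.

\begin{lemma}\label{lem:mass}
There are polynomials $h_y\in\Pi_{\lfloor t/2\rfloor}$, for $y\in Y$, with $h_y(z)=h_z(y)$, $h_y(y)=1$, and
\[
0\leq h_y(z)\leq\min\{1,C(t\dist(y,z))^{-2m}\},\qquad ct^{-m}\leq\sigma(h_y)\leq Ct^{-m}.
\]
If $\err(\nu)\leq1$, then for every $y\in Y$ and every continuous $g\geq0$,
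\begin{equation}\label{eq:mass}
\nu(B(y,1/t))\leq Ct^{-m},\qquad \nu(S_{1/(2t)}g)\leq C\sigma(Sg).
\end{equation}
\end{lemma}

\begin{proof}
Let $j=\lfloor t/(2m)\rfloor+1$, let $\theta$ be the angle between $y$ and $z$, and put
\[
h_y(z)=\left(\frac{\sin(j\theta/2)}{j\sin(\theta/2)}\right)^{2m}.
\]
This power of the Fej\'er kernel is a polynomial of degree $m(j-1)\leq t/2$ in $\cos\theta=\langle y,z\rangle$. The pointwise bound is immediate, and summing it over dyadic annuli gives $\sigma(h_y)\leq Ct^{-m}$. By Bernstein's inequality for trigonometric polynomials, the derivative in $\theta$ is at most $t/2$ in absolute value. Hence $h_y\geq1/2$ on $B(y,1/t)$, which gives the lower bound for $\sigma(h_y)$.

If $\err(\nu)\leq1$, then Lemma \ref{lem:bernstein} gives
\[
\tfrac12\nu(B(y,1/t))\leq\nu(h_y)\leq\sigma(h_y)+t^{-1}\|h_y\|\leq C\sigma(h_y)\leq Ct^{-m}.
\]
Next, $S_{1/(2t)}g(y)\leq Sg(z)$ for every $z\in B(y,1/(2t))$, so
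\[
S_{1/(2t)}g(y)\leq Ct^m\int_{B(y,1/(2t))}Sg\,d\sigma.
\]
Integrate in $y$ against $\nu$, and apply Fubini's theorem and the bound just proved.
\end{proof}

\section{Approximating families of measures by sections}\label{sec:quantization}

We first construct a curve that nearly fills $Y$ and along which functions have controlled variation.

\begin{lemma}\label{lem:curve}
Let $0<r\leq1/(4t)$. There is a continuous curve $\gamma:[0,1]\to Y$ passing within distance $r$ of every point of $Y$ and having the following property. For every $f\in C^1(Y)$, both the total variation of $f\circ\gamma$ and $\max f-\min f$ are at most $Cr^{1-m}[f]$.
\end{lemma}

\begin{proof}
Choose a maximal set of points at pairwise distance greater than $r$, and join two of them if their distance is at most $2r$. The balls of radius $r$ about these points cover the connected space $Y$, so this graph is connected. Take a rooted spanning tree, realize its edges by minimizing geodesics, and let $\gamma$ traverse each edge twice.

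Assign to each edge its endpoint $z$ farther from the root. The edge has length at most $2r$, and it lies in $B(z',1/t)$ for every $z'\in B(z,r/2)$. The variation of $f$ along it is therefore at most
\[
2r\cdot Cr^{-m}\int_{B(z,r/2)}S|\nabla f|\,d\sigma.
\]
The balls $B(z,r/2)$ are disjoint, so summing over the edges bounds the variation of $f\circ\gamma$. The quantity $\max f-\min f$ exceeds this variation by at most $2r\max|\nabla f|$. By \eqref{eq:sup}, this excess is at most $Crt^m[f]\leq Cr^{1-m}[f]$.
\end{proof}

We now come to the main construction. A family of measures $\nu_p$ on the fibers $\Y_p$ is called \emph{continuous} if it is weakly continuous in each local trivialization. Since $G$ acts by isometries, the notions of Section \ref{sec:background} make sense on each fiber.

\begin{proposition}\label{prop:quantization}
Let $\dim M\leq k$, let $x$ be a section of $\Y^n$, and let $\nu_p$ be a continuous family of probability measures. Let $\chi:M\to[0,1]$ be continuous, and suppose that $\nu_p=\mu_{x(p)}$ whenever $\chi(p)<1$. Let $0<r\leq1/(4t)$. Then $x$ is homotopic, relative to $\chi^{-1}(0)$, to a section $x'$ such that
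\begin{equation}\label{eq:quantization}
|\mu_{x'(p)}(f)-\nu_p(f)|\leq2r\,\nu_p(S_{2r}|\nabla f|)+C\,\frac{k+1}{n}\,r^{1-m}[f]
\end{equation}
for all $p\in M$ and $f\in C^1(\Y_p)$.
\end{proposition}

\begin{proof}
We often omit $p$ from the notation.

\emph{Step 1: sharing out the labels.} We will move only the labels $i\leq n\chi$. Let $\omega_i$ be the length of $[i-1,i]\cap[n\chi,n]$. The measure that the moved labels must represent is
\[
\zeta=n\nu-\sum_{i=1}^n\omega_i\delta_{x_i}.
\]
It depends continuously on $p$ and has total mass $n\chi$. It also satisfies $0\leq\zeta\leq n\nu$: if $\chi=1$ then $\zeta=n\nu$, and if $\chi<1$ then $\zeta=\sum_i(1-\omega_i)\delta_{x_i}$.

Order the vertices of $M$, and let $b_v$ be the barycentric coordinate of the vertex $v$. Put
\[
\ell_v=n\chi b_v,\qquad a_v=\sum_{v'<v}\ell_{v'},\qquad J_v=(a_v,a_v+\ell_v].
\]
The intervals $J_v$ partition $(0,n\chi]$, and at each $p$ at most $k+1$ of them are nonempty. The closed set $A_v=\{\ell_v\geq1\}$ lies in the closed star of $v$. The star is contractible, so we can fix a trivialization of $\Y$ over it.

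\emph{Step 2: the targets.} Take $\gamma$ from Lemma \ref{lem:curve}. For $y\in Y$ and $u\in[0,1]$, let $K(y,u)$ be $\max\{0,2r-\dist(y,\gamma(u))\}$ divided by its integral over $u$. This integral is positive because $\gamma$ passes within $r$ of $y$. Thus $K$ is continuous, and
\begin{equation}\label{eq:snap}
\left|f(y)-\int_0^1K(y,u)f(\gamma(u))\,du\right|\leq2r\,S_{2r}|\nabla f|(y).
\end{equation}
For $p\in A_v$, use the trivialization at $v$ to regard $\zeta$ as a measure on $Y$, and define a probability density on $[0,1]$ by
\[
\rho_v(p,u)=\frac1n+\left(1-\frac1n\right)\frac1{n\chi}\int_YK(y,u)\,d\zeta(y).
\]
It is positive and jointly continuous. Hence its cumulative distribution function has an inverse $q_v(p,\cdot):[0,1]\to[0,1]$, which is increasing and jointly continuous. Extend $q_v(p,\cdot)$ by the value $0$ on $(-\infty,0]$ and the value $1$ on $[1,\infty)$. For $1\leq i\leq n$, define a section over $A_v$ by
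\[
z_{i,v}(p)=\gamma\left(q_v\left(p,\frac{i-a_v}{\ell_v}\right)\right).
\]

\emph{Step 3: the deformation.} In the trivialization at $v$, both $x_i$ and $z_{i,v}$ are maps $A_v\to Y$. The first is null-homotopic because it extends over the star. The second is null-homotopic because it factors through $[0,1]$. As $Y$ is path connected, there is a homotopy $H_{i,v}$ of sections over $A_v$ from $x_i$ to $z_{i,v}$. Put
\[
\phi_{i,v}=\max\bigl\{0,\ \min\{1,\ i-a_v-1,\ a_v+\ell_v-i\}\bigr\}.
\]
Where $\phi_{i,v}>0$, we have $i\in J_v$ and $\ell_v>1$. So, for fixed $i$, the open sets $\{\phi_{i,v}>0\}$ are pairwise disjoint, and the closure of each lies in the corresponding $A_v$. Define
\[
x_i'(p)=\begin{cases}H_{i,v}(p,\phi_{i,v}(p))&\text{if }\phi_{i,v}(p)>0,\\ x_i(p)&\text{if }\phi_{i,v}(p)=0\text{ for all }v.\end{cases}
\]
This is continuous, since $\phi_{i,v}$ vanishes on the boundary of $\{\phi_{i,v}>0\}$. Replacing each $\phi_{i,v}$ by $s\phi_{i,v}$, for $0\leq s\leq1$, gives a homotopy from $x$ to $x'$ that is stationary on $\chi^{-1}(0)$.

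Observe that $x_i'=x_i$ for $i>n\chi$. Moreover, if $\ell_v\geq1$, then $x_i'=z_{i,v}$ for all but at most three of the integers $i\in J_v$.

\emph{Step 4: the estimate.} Fix $p$ and $f$. Both sides of \eqref{eq:quantization} are unchanged by adding a constant to $f$, so we may assume that $f$ vanishes somewhere. By Lemma \ref{lem:curve}, there is a number $V=Cr^{1-m}[f]$ that bounds $\max|f|$, and bounds the variation of $f\circ\gamma$ in each of our trivializations.

The weight $\omega_i$ is $0$ for $i\leq n\chi$, and it is $1$ for all but at most one of the remaining labels. Therefore
\begin{equation}\label{eq:split}
n|\mu_{x'}(f)-\nu(f)|\leq V+\sum_{v:\,\ell_v>0}\Bigl|\sum_{i\in J_v}f(x_i')-b_v\zeta(f)\Bigr|.
\end{equation}
The measure $b_v\zeta$ has mass $\ell_v$, so a term with $\ell_v<1$ is at most $2V$.

Suppose that $\ell_v\geq1$. The function $g(s)=f(\gamma(q_v(p,s/\ell_v)))$ on $[0,\ell_v]$ has variation and absolute value at most $V$, because $q_v$ is monotone. Replacing each $x_i'$ by $z_{i,v}$ changes the sum over $J_v$ by at most $6V$ and turns it into $\sum_{i\in J_v}g(i-a_v)$. This is a Riemann sum of step $1$, so it differs by at most $4V$ from
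\[
\int_0^{\ell_v}g(s)\,ds=\ell_v\int_0^1f(\gamma(u))\rho_v(p,u)\,du.
\]
By the definition of $\rho_v$ and \eqref{eq:snap}, and since $\ell_v\leq n$, this integral differs from $b_v\zeta(f)$ by at most
\[
2V+2r\,b_v\,\zeta(S_{2r}|\nabla f|).
\]
There are at most $k+1$ terms in \eqref{eq:split}. Summing, and using $\sum_vb_v=1$ and $\zeta\leq n\nu$, gives \eqref{eq:quantization}.
\end{proof}

\section{From approximate designs to exact designs}\label{sec:exact}

The output of Proposition \ref{prop:quantization} is only close to a design. We now correct it by a procedure that commutes with $G$, so that it can be applied in all fibers at once.

\begin{proposition}\label{prop:flow}
There is a constant $c_*>0$ with the following property. For $0<\kappa\leq1$, let
\[
\U_\kappa=\{x\in Y^n:\reg(x)\geq3\kappa/4,\ \err(x)\leq c_*\kappa^2\}.
\]
Then there is a $(G\times\mathfrak S_n)$-equivariant homotopy from the inclusion $\U_\kappa\to Y^n$ to a map whose values are $(\kappa/2)$-regular $t$-designs. The homotopy is stationary on the $t$-designs in $\U_\kappa$.
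\end{proposition}

\begin{proof}
Let $\Pi_t^0\subset\Pi_t$ consist of the polynomials with $\sigma(P)=0$. On this space $\|\cdot\|$ is a norm. Define $\Phi:Y^n\to(\Pi_t^0)^*$ by $\Phi(x)(P)=\mu_x(P)$. Then $\D_{t,n}=\Phi^{-1}(0)$, and the dual norm of $\Phi(x)$ is $\err(x)/t$.

Give $T_xY^n$ the norm $|w|=\max_i|w_i|$. We have
\[
d\Phi_x(w)(P)=\frac1n\sum_i\langle\nabla P(x_i),w_i\rangle.
\]
So the adjoint of $d\Phi_x$ sends $P$ to a functional of norm $\mu_x(|\nabla P|)\geq\reg(x)\|P\|$. By duality, the image under $d\Phi_x$ of the closed unit ball contains the closed ball of radius $\reg(x)$. In particular, $\Phi$ is a submersion wherever $\reg>0$.

On the open set $\Omega=\{\reg>0,\ \err>0\}$, we seek a smooth vector field $w$ with
\begin{equation}\label{eq:newton}
d\Phi_x(w(x))=-\Phi(x),\qquad |w(x)|<\frac{2\err(x)}{t\reg(x)}.
\end{equation}
We have just seen that there is a solution at each point. It extends to a smooth local solution, because $\Phi$ is a submersion and the inequality is strict. The conditions are convex in $w(x)$ and invariant under $G\times\mathfrak S_n$. A partition of unity, followed by averaging over this compact group, therefore gives an invariant smooth solution on $\Omega$.

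Let $x^\tau$ be the trajectory of $w$ starting at $x^0\in\U_\kappa\cap\Omega$. Then $\Phi(x^\tau)=e^{-\tau}\Phi(x^0)$. Taking $c_*\leq1$, we have $0<\err(x^\tau)\leq1$ throughout. As long as $\reg(x^\tau)\geq\kappa/2$, we also have
\begin{equation}\label{eq:speed}
|w(x^\tau)|\leq\frac{4e^{-\tau}\err(x^0)}{\kappa t}.
\end{equation}
For $P\in\Pi_t$, the estimates \eqref{eq:mass} and \eqref{eq:test} then give
\[
\left|\frac{d}{d\tau}\mu_{x^\tau}(f_{P,\epsilon})\right|
\leq|w|\,\mu_{x^\tau}(|\nabla f_{P,\epsilon}|)
\leq C|w|\,[f_{P,\epsilon}]
\leq Cc_*\kappa\,e^{-\tau}\|P\|.
\]
Integrating and letting $\epsilon\to0$, we obtain $\reg(x^\tau)\geq3\kappa/4-Cc_*\kappa$. Choose $c_*$ so that $Cc_*<1/4$. Then $\reg(x^\tau)$ never falls to $\kappa/2$. Hence the trajectory stays in a compact subset of $\Omega$ on bounded time intervals, and it exists for all $\tau\geq0$.

By \eqref{eq:speed}, the trajectories converge as $\tau\to\infty$, uniformly in $x^0$, and the limits are $(\kappa/2)$-regular designs. The same estimate shows that each point moves a total distance of at most $4\err(x^0)/(\kappa t)$. So setting $x^\tau=x^0$ when $\err(x^0)=0$ gives a continuous equivariant map $\U_\kappa\times[0,\infty]\to Y^n$, as required.
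\end{proof}

The next lemma connects this proposition to the estimate \eqref{eq:quantization}.

\begin{lemma}\label{lem:entry}
There is a constant $c_{**}>0$ with the following property. Let $0<\kappa\leq1$, and let $\nu$ satisfy $\err(\nu)=0$ and $\reg(\nu)\geq\kappa$. If $x\in Y^n$ and
\[
|\mu_x(f)-\nu(f)|\leq c_{**}\kappa^2t^{-1}[f]\qquad\text{for all }f\in C^1(Y),
\]
then $x\in\U_\kappa$.
\end{lemma}

\begin{proof}
Take $f=P$ and $f=f_{P,\epsilon}$, apply \eqref{eq:test}, and let $\epsilon\to0$. This gives $\err(x)\leq Cc_{**}\kappa^2$ and $\reg(x)\geq\kappa-Cc_{**}\kappa^2$. Now take $c_{**}$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:h_principle}]
We first enlarge the set on which $x$ is a design. Since $L$ is a subcomplex, there is a homotopy of maps $M\to M$ that is fixed on $L$, starts at the identity, and ends at a map sending an open neighborhood $U$ of $L$ into $L$. By the covering homotopy theorem \cite[\S11]{Steenrod}, it is covered by a homotopy of bundle maps that starts at the identity and is stationary over $L$. Pulling $x$ back along these maps, we may assume that $x$ is a $\kappa$-regular design at every point of $U$. If $L$ is empty, take $U$ empty.

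Choose a continuous $u:M\to[0,1]$ equal to $0$ on $L$ and to $1$ off $U$. Put
\[
\chi=\min\{1,2u\},\qquad\psi=\max\{0,2u-1\},\qquad\nu_p=(1-\psi(p))\mu_{x(p)}+\psi(p)\sigma.
\]
By convexity, $\err(\nu_p)=0$ and $\reg(\nu_p)\geq\kappa$ for every $p$. Moreover, $\nu_p=\mu_{x(p)}$ wherever $\chi<1$.

Apply Proposition \ref{prop:quantization} with $r=\eta/t$, where $0<\eta\leq1/4$. If $n\geq\eta^{-m}(k+1)t^m$, then \eqref{eq:quantization} and \eqref{eq:mass} give
\[
|\mu_{x'(p)}(f)-\nu_p(f)|\leq\frac Ct\left(\eta+\eta^{1-m}\frac{(k+1)t^m}{n}\right)[f]\leq\frac{2C\eta}{t}[f].
\]
Take $\eta=c\kappa^2$ with $c$ small. The condition on $n$ is then the one in the theorem, and Lemma \ref{lem:entry} shows that $x'(p)\in\U_\kappa$ for every $p$.

Finally, apply the homotopy of Proposition \ref{prop:flow} in each fiber. By $G$-equivariance, this gives a homotopy of sections. It is stationary over $L$, where $x'=x$ is already a design.
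\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}(1)]
Each member of a design field is a nowhere zero section. Conversely, let $s$ be a unit section. Apply Theorem \ref{thm:h_principle} to the unit sphere bundle, with $x=(s,\ldots,s)$, $L=\emptyset$ and $\kappa=1$.

The resulting field takes values in the set $\{\Phi=0,\ \reg>0\}$, which is a smooth $G$-invariant submanifold of $Y^n$. In the smooth setting, the field is thus a continuous section of a smooth fiber bundle, so it can be approximated by a smooth section \cite[\S6.7]{Steenrod}.
\end{proof}

The relative form of the theorem also classifies regular design fields up to homotopy.

\begin{corollary}\label{cor:classification}
Let $\dim M\leq k$ and $n\geq C\kappa^{-2m}(k+2)t^m$. Two $\kappa$-regular $t$-design fields $x$ and $x'$ of size $n$ are homotopic through $t$-design fields if and only if $x_i$ and $x_i'$ are homotopic sections of $\Y$ for each $i$.
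\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency, apply Theorem \ref{thm:h_principle} to the pair $(M\times[0,1],M\times\{0,1\})$.
\end{proof}

\section{Paths of designs}\label{sec:paths}

To prove Theorem \ref{thm:paths}, we show that the designs in $\mathcal W$ are uniformly regular. It is enough to establish an inequality of the form
\begin{equation}\label{eq:MZ}
\mu_x(|Q|)\geq c'\sigma(|Q|)\qquad\text{for all }Q\in\Pi_t.
\end{equation}
Indeed, applying it to each $X_aP$ and summing gives $\reg(x)\geq c'/q$.

\begin{proposition}\label{prop:3t}
Every $3t$-design satisfies \eqref{eq:MZ}, with $c'$ depending only on $G$ and $Y$.
\end{proposition}

\begin{proof}
Fix $y\in Y$ and put $R=Qh_y$, so that $R^2\in\Pi_{3t}$. By \eqref{eq:sup} and Lemma \ref{lem:bernstein},
\[
(\max|R|)^2\leq Ct^m\sigma(R^2)=Ct^m\mu_x(R^2)\leq Ct^m(\max|R|)\,\mu_x(|R|).
\]
Hence $|Q(y)|\leq\max|R|\leq Ct^m\mu_x(|Q|h_y)$. Integrate in $y$, using $h_y(z)=h_z(y)$ and $\sigma(h_z)\leq Ct^{-m}$.
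\end{proof}

For separated designs, no extra strength is needed.

\begin{proposition}\label{prop:separated}
For each $\lambda>0$ there are $c',C'>0$, depending only on $G$, $Y$ and $\lambda$, such that every $\lambda$-separated $t$-design of size $n\geq C't^m$ satisfies \eqref{eq:MZ}.
\end{proposition}

\begin{proof}
Write $\mu=\mu_x$. By \eqref{eq:mass} and a covering argument, $\mu(B(y,\rho))\leq C\rho^m$ for $\rho\geq1/t$. Summing over dyadic annuli, we see that for $R\geq1$ the integral of $h_y$ against $\mu$ outside $B(y,R/t)$ is at most $CR^{-m}t^{-m}$. On the other hand, $\mu(h_y)=\sigma(h_y)\geq ct^{-m}$ and $h_y\leq1$. We can therefore fix $R\geq1$ and $c_0>0$, depending only on $G$ and $Y$, such that
\begin{equation}\label{eq:lower_mass}
\mu(B(y,R/t))\geq c_0t^{-m}\qquad\text{for all }y\in Y.
\end{equation}

Given $Q\in\Pi_t$, put
\[
H=T_{(R+2)/t}Q+t^{-1}S_{(R+1)/t}|\nabla Q|.
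\]
By Lemma \ref{lem:bernstein}, there is an $A$, depending only on $G$ and $Y$, with $\sigma(H)\leq\frac A2\sigma(|Q|)$. Call $y$ \emph{good} if $H(y)<A|Q(y)|$. The integral of $|Q|$ over the other points is at most $\sigma(H)/A$. So the good points carry at least half of $\sigma(|Q|)$.

Fix a good point $y$ and identify $\mathfrak m_y$ isometrically with $\RR^m$. The function
\[
F(\xi)=Q(e^{\xi/t}y)/Q(y)
\]
extends holomorphically to the complex ball of radius $R+2$. It satisfies $F(0)=1$, and its Taylor expansion shows that $|F|\leq A$ on that ball. By Montel's theorem, the holomorphic functions with these properties form a compact family. Each of them vanishes on a null subset of the real ball. It follows that
\[
\beta(\tau)=\sup_F\operatorname{vol}\{\xi\in\RR^m:|\xi|\leq R+1,\ |F(\xi)|\leq\tau\},
\]
where the supremum is over this family, tends to $0$ as $\tau\to0$. Since the exponential map is $1$-Lipschitz, the set
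\[
Z=\{z\in B(y,(R+1)/t):|Q(z)|\leq2\tau|Q(y)|\}
\]
has $\sigma(Z)\leq C\beta(2\tau)t^{-m}$.

Let $\delta=\lambda n^{-1/m}/3$, and suppose that $t\delta\leq\min\{1,\tau/A\}$. On $B(y,(R+1)/t)$ we have $|\nabla Q|\leq At|Q(y)|$. Hence, if $x_i\in B(y,R/t)$ and $|Q(x_i)|\leq\tau|Q(y)|$, then $B(x_i,\delta)\subset Z$. These balls are disjoint, and each has measure at least $c\lambda^m/n$. So the total $\mu$-mass of such points $x_i$ is at most $C\lambda^{-m}\beta(2\tau)t^{-m}$.

Choose $\tau$, in terms of $\lambda$, so that this is at most $c_0t^{-m}/2$. Then choose $C'$ so that $n\geq C't^m$ implies our condition on $\delta$. By \eqref{eq:lower_mass}, every good $y$ satisfies
\[
\int_{B(y,R/t)}|Q|\,d\mu\geq\frac{c_0\tau}{2}\,t^{-m}|Q(y)|.
\]
Integrating over the good points and using Fubini's theorem gives $CR^m\mu(|Q|)\geq\frac14c_0\tau\,\sigma(|Q|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
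By Propositions \ref{prop:3t} and \ref{prop:separated}, once $C$ is large enough, every element of $\mathcal W$ is $\kappa$-regular for some $\kappa\in(0,1]$ depending only on $G$, $Y$ and $\lambda$. Let $L$ be a finite complex of dimension less than $k$, and let $M$ be the cone on $L$. A map $L\to\mathcal W$ that is null-homotopic in $Y^n$ extends to a map $M\to Y^n$. Theorem \ref{thm:h_principle}, applied to the trivial bundle, deforms this extension into $\D_{t,n}$ relative to $L$. The converse is clear, so (2) holds. Since $Y^n$ is path connected, (1) is the case where $L$ consists of two points.
\end{proof}

\begin{remark}
Arbitrary designs, including singular ones, become connected after stabilization. If $x,x'\in\D_{t,n}$ and $z$ is a $\kappa$-regular $t$-design of size $n'\geq n$, then the concatenations $(x,z)$ and $(x',z)$ are $(\kappa/2)$-regular. They are therefore joined by a path of $t$-designs once $n'\geq C\kappa^{-2m}t^m$.
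\end{remark}

\section{Unordered fields and the Euler class}\label{sec:unordered}

In this section $Y=S^m$ with $m=d-1\geq2$, the group is $G=SO(d)$, and $\Y$ is the unit sphere bundle of $E$. Let $k=\dim M$. Write $\Sym^j$ for the $j$th symmetric product, taken fiberwise in the case of a bundle.

We use two published facts. First, $\Sym^\infty(S^m)$ is a $K(\ZZ,m)$, with $\pi_m$ generated by the inclusion of $S^m$ \cite{DoldThom}. Second, the quotient $\Sym^j(S^m)/\Sym^{j-1}(S^m)$ is $(2j+m-3)$-connected \cite[Theorem 1.3]{Kallel}.

\begin{lemma}\label{lem:multisection}
For $j\geq k+1$, the bundle $\Sym^j(\Y)$ has a section if and only if $j\cdot e(E)=0$.
\end{lemma}

\begin{proof}
Symmetric products of $S^m$ are simply connected. By the two facts above and the relative Hurewicz theorem, $\Sym^j(S^m)$ has the homotopy groups of $K(\ZZ,m)$ through degree $2j+m-2\geq\max\{k,m\}$. Since $G$ is connected, the only obstruction to a section is the primary one, in $H^d(M;\ZZ)$.

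Consider the fiber-preserving map $\Y\to\Sym^j(\Y)$ that sends a point to $j$ copies of itself. On $\pi_m$ of the fibers it induces multiplication by $j$, because addition makes $\Sym^\infty(S^m)$ an $H$-space. The primary obstruction for $\Y$ is $e(E)$. By naturality, the primary obstruction for $\Sym^j(\Y)$ is $j\cdot e(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unordered}]
Necessity for $n\geq k+1$ follows from Lemma \ref{lem:multisection}. For sufficiency, we may assume that $e(E)$ has finite order. Fix $j\geq k+1$ with $j\cdot e(E)=0$. Given a large $n$ with $n\cdot e(E)=0$, write $n=jn'+j'$ with $j\leq j'<2j$. Then $j'\cdot e(E)=0$ as well, so there are sections $\xi$ of $\Sym^j(\Y)$ and $\xi'$ of $\Sym^{j'}(\Y)$.

Run the construction of Proposition \ref{prop:quantization} with $n'$ labels, $\chi=1$ and $\nu=\sigma$, but let each label carry $j$ points. That is, replace each $x_i$ by $\xi$, and replace each target $z_{i,v}$ by $j$ copies of itself. The homotopies of Step 3 still exist, because $\Sym^j(Y)$ is path connected. In Step 4, replace $f(x_i')$ by the average of $f$ over the $j$ points carried by label $i$. This average is bounded by $V$, and it equals $f(z_{i,v})$ when the label has reached its target. So the estimate is unchanged.

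Adding $\xi'$ to the $n'$ sections so obtained, we get a section of $\Sym^n(\Y)$. Its empirical measures $\mu_p$ satisfy
\[
|\mu_p(f)-\sigma(f)|\leq\left(2r+C\left(\frac{k+1}{n'}+\frac{j'}{n}\right)r^{1-m}\right)[f].
\]
Choose $r$ small and then $n$ large. By Lemma \ref{lem:entry}, the section takes values in $\U_1/\mathfrak S_n$. The homotopy of Proposition \ref{prop:flow} is $(G\times\mathfrak S_n)$-equivariant, so it descends to this quotient and can be applied in each fiber. The result is an unordered $t$-design field.
\end{proof}

\section{Examples and non-existence results}\label{sec:examples}

Our lower bounds come from a conflict between topology and analysis. Topology can force many sections to meet at one point of some fiber. But by \eqref{eq:mass}, a point of a $t$-design of size $n$ has multiplicity at most $Cnt^{-m}$. In particular, every $t$-design has $n\geq ct^m$. We will also use the elementary inequality
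\begin{equation}\label{eq:floor}
\max\{1,\lfloor k/m\rfloor\}\geq\frac{k+1}{2m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:existence}(2)]
Let $m=d-1$, let $\tau$ be the tautological line bundle over $\RP^k$, and let $E$ be the orthogonal sum of $\tau^{\oplus m}$ and a trivial line bundle with unit section $s$. Suppose that $x$ is a $t$-design field of size $n$ on $E$, and put $j=\min\{n,\lfloor k/m\rfloor\}$.

If $j\geq1$, the components of $x_1,\ldots,x_j$ orthogonal to $s$ form a section of $\tau^{\oplus mj}$. The top Stiefel--Whitney class of this bundle is $w_1(\tau)^{mj}$, which is nonzero because $mj\leq k$. So the section vanishes at some point $p$, and there $x_1(p),\ldots,x_j(p)\in\{\pm s(p)\}$.

A $2$-design spans the fiber, so $j<n$. Hence $j=\lfloor k/m\rfloor$, and the multiplicity bound gives $\lfloor k/m\rfloor\leq Cnt^{-m}$. Combining this with $1\leq Cnt^{-m}$ and \eqref{eq:floor}, we obtain $n\geq c(k+1)t^m$.
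\end{proof}

The deformation theorem is sharp for every fiber, even on trivial bundles.

\begin{proposition}\label{prop:sharp}
Suppose that every map from a finite complex of dimension at most $k$ to $Y^n$ is homotopic to a map into $\D_{t,n}$. Then $n\geq c(k+1)t^m$.
\end{proposition}

\begin{proof}
Fix $y\in Y$ and put $j=\min\{n,\lfloor k/m\rfloor\}$. Deform the inclusion $Y^j=Y^j\times\{y\}^{n-j}\to Y^n$ to a map into $\D_{t,n}$. The first $j$ coordinates of the new map give a self-map of $Y^j$ homotopic to the identity. It has nonzero mod $2$ degree, so it is onto. Thus some $t$-design contains $y$ at least $j$ times.

A constant tuple is not a $1$-design, because $\langle y,\cdot\rangle$ has mean less than $1$. So $j<n$, and we conclude as in the previous proof.
\end{proof}

We close with three examples and a question.

First, let $Y$ be the Grassmannian of $j$-planes in $\RR^d$, where $0<j<d$. A section of the associated bundle is a rank-$j$ subbundle of $E$. A $1$-design is a family of subspaces whose orthogonal projections sum to a multiple of the identity, that is, a tight fusion frame. Theorem \ref{thm:h_principle} therefore shows that any $n\geq C_d(k+1)$ subbundles of rank $j$ can be deformed into a tight fusion frame field. The same holds for complex bundles.

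Second, the rank-$3$ bundle of self-dual $2$-forms on $S^4$ has no nowhere zero section, since $S^4$ has no almost complex structure. So it has no equal norm Parseval frame field of any size. Its Euler class lies in $H^3(S^4;\ZZ)=0$, however. By Theorem \ref{thm:unordered}, it has unordered $t$-design fields of every sufficiently large size, for each $t$.

Third, repeated points cannot be forbidden in Theorem \ref{thm:existence}. Three distinct points of a sphere are never collinear. So if three unit sections $x_1,x_2,x_3$ are everywhere distinct, then $x_2-x_1$ and $x_3-x_1$ are everywhere linearly independent. The sphere $S^5$ has a nowhere zero vector field but does not have two independent ones. Hence $TS^5$ has design fields of every strength, and each such field of size at least $3$ has a repeated point somewhere.

Finally, is the whole variety of spherical $t$-designs connected when $n\geq C_dt^{d-1}$? By Theorem \ref{thm:h_principle}, it would be enough to join each design, through designs, to one that is $\kappa$-regular for a constant $\kappa>0$ depending only on $d$.

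\end{document}
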